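# A one-Wronskian proof of the Rousseau–Turchet–Wang theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rousseau, Turchet and Wang constructed weakly special threefolds whose entire curves are algebraically degenerate and whose orbifold base is pseudo algebraically hyperbolic. We give a short proof of this theorem, and of the general theorem on surfaces behind it. Both conclusions come from one inequality for the divisor of one Wronskian, and the exceptional set comes from a dimension count. We do not use the Ru–Vojta theorem, Cartan's second main theorem, a subspace theorem, or Levin's theorem on large divisors.

## 1. Statements and earlier work

The ground field $\kappa$ is algebraically closed of characteristic zero, and $\kappa=\mathbb C$ whenever entire curves occur. The letter $C$ denotes a smooth connected projective curve.

Let $X$ be a smooth projective surface. Let $D_1,\dots,D_q$, with $q\ge2$, be nonzero effective divisors such that no two have a common component and no three have a common point. Singularities and tangencies are allowed. Write $D$ for the union of their supports.

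Let $\Delta=\sum(1-1/m_i)D_i$ and $\Delta_C=\sum(1-1/n_P)P$, where $m_i,n_P\in[1,\infty]$ and almost all $n_P$ equal $1$. We use the following terms for maps whose image is not contained in $D$.

- A morphism $f:C\to X$ is an *orbifold morphism* $(C,\Delta_C)\to(X,\Delta)$ if $n_P\operatorname{ord}_P f^*D_i\ge m_i$ whenever $f(P)\in D_i$.
- A holomorphic map $f:\mathbb C\to X$ is an *orbifold entire curve* if $\operatorname{ord}_z f^*D_i\ge m_i$ whenever $f(z)\in D_i$.

**Theorem 1.** *Suppose that $A=\sum p_iD_i$ is ample, where the $p_i$ are positive integers. Suppose that for each $i$ there is a real number $\tau_i>0$ with*
$$
A\cdot(A-\tau_iD_i)\ge0,\qquad \int_0^{\tau_i}(A-tD_i)^2\,dt>p_iA^2. \tag{H}
$$
*Then there are an integer $\alpha\ge1$ and a proper Zariski closed set $Z\supset D$ with the following properties.*

*(a) Every nonconstant $f:C\to X$ with $f(C)\not\subset Z$ satisfies*
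$$\deg f^*A\le\alpha\,\bigl(2g(C)-2+\#f^{-1}(D)\bigr).$$

*(b) If all $m_i\ge2\alpha$, then $(X,\Delta)$ is pseudo algebraically hyperbolic. Precisely, every nonconstant orbifold morphism $f:(C,\Delta_C)\to(X,\Delta)$ with $f(C)\not\subset Z$ satisfies*
$$\deg f^*A\le2\alpha\,\bigl(2g(C)-2+\deg\Delta_C\bigr).$$

*(c) If all $m_i\ge2\alpha$, then no orbifold entire curve in $(X,\Delta)$ is Zariski dense.*

This contains [RTW, Theorems 1.3 and 5.5]. The hypothesis there is the Corvaja–Zannier condition
$$
2A^2\xi_i>(A\cdot D_i)\xi_i^2+3A^2p_i, \tag{CZ}
$$
where $\xi_i$ is the least positive root of $(A-tD_i)^2$. We check in §5 that (CZ) implies (H).

The threefolds of [RTW] are built as follows. Let $\Gamma_1$ be a plane curve of any degree, and let $\Gamma_2,\Gamma_3,\Gamma_4$ be lines. For $i\le3$ let $F_i$ be a curve of the same degree as $\Gamma_i$, and assume that $\sum\Gamma_i+\sum F_i$ has simple normal crossings. Let $\overline S$ be the blow-up of $\mathbb P^2$ at the points of $\Gamma_i\cap F_i$ for $i\le3$, and let $D_i$ be the strict transform of $\Gamma_i$.

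The pencil spanned by $\Gamma_1$ and $F_1$ gives $u:\overline S\to\mathbb P^1$ with $u^*(0)=D_1$. Let $v:R\to\mathbb P^1$ be a smooth projective elliptic surface with a multiple fibre $v^*(0)=mR_0$. Let $\overline X_m$ be the normalization of $\overline S\times_{\mathbb P^1}R$, with projection $\pi$ to $\overline S$, and put
$$X_m=\overline X_m\setminus\pi^{-1}(D_2\cup D_3\cup D_4).$$
In [RTW], further conditions on $R$ make $X_m$ weakly special. They are not needed for the following result, which is the main theorem of that paper.

**Theorem 2** ([RTW, Theorems 1.1 and 6.5]). *There are an integer $m_0$, an ample divisor $A$ on $\overline S$ and a proper closed set $Z\subset\overline S$ such that the following hold for all $m\ge m_0$.*

*(1) The orbifold base $\bigl(\overline S,(1-\frac1m)D_1+D_2+D_3+D_4\bigr)$ is pseudo algebraically hyperbolic. Moreover, if $\varphi:C\to\overline X_m$ is a morphism and $f=\pi\circ\varphi$ is nonconstant with $f(C)\not\subset Z$, then*
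$$\deg f^*A\le m_0\bigl(2g(C)-2+\#f^{-1}(D_2\cup D_3\cup D_4)\bigr).$$

*(2) Every entire curve in $X_m$ is algebraically degenerate.*

### The known proof

The simplest earlier proof that I know is the original one. It first establishes a truncated analytic version and a function field version of the Ru–Vojta theorem. Besides a Riemann–Roch computation quoted from [CZ1], it depends on:

1. the filtration inequality of Ru and Vojta [RV], which rests on work of Autissier [Au];
2. the general form of Cartan's second main theorem with a ramification term [Vo2, Ru];
3. Wang's second main theorem over function fields [Wa];
4. Levin's theorem on entire curves in complements of large divisors [Le], together with a reduction to $\mathbb C$, to confine the exceptional algebraic curves.

The sequels [RTW2, GRTW] extend the Ru–Vojta approach to higher dimensions. Licht [Li] treats large divisors over function fields using Wang's subspace theorem. The orbifold theorems of [GW, RW] use maps to tori, which the simply connected surface $\overline S\setminus D$ does not have. The later counterexamples in [BCJW] concern different varieties.

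### What is new

The contribution is a proof that needs none of items 1–4.

- Items 1–3 are replaced by inequality (3) below. We take the Wronskian of a space of regular functions on $X\setminus D$. It vanishes along the ample divisor $A$, up to a bounded loss at each point over $D$.
- Item 4 is replaced by Lemma 5. Its proof uses only that two subspaces of large total dimension intersect. It works over $\kappa$ and gives equations for $Z$.

Our inputs are textbook facts about curves and surfaces, Jensen's formula, basic properties of characteristic functions, and the lemma on the logarithmic derivative. The constant $\alpha$ is explicit, and §6 computes it for four lines.

Several ideas are borrowed, and we reprove what we use. Lemmas 3 and 4 are essentially due to Corvaja and Zannier [CZ1], and the property in Lemma 4 is a form of Levin's "very large" condition. The use of Wronskians goes back to Cartan [Ca] and, over function fields, to Brownawell–Masser and Voloch [BM, Vol]. See [HVX] for the analogous estimate for jet differentials. Exceptional subspaces built from spans and intersections also occur in [Vo1, Wa]. The step from (a) to (b) follows [Ro, RTW]. The blown-up planes come from [CZ2], and the weights in §5 are those used in [RTW].

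## 2. Bases whose product vanishes on the boundary

A basis is *adapted* to a chain of subspaces if each member of the chain is spanned by a subset of the basis.

**Lemma 3.** *Two chains of subspaces of a finite-dimensional vector space $V$ have a common adapted basis.*

*Proof.* We may assume that $V\ne0$ and that both chains contain $V$. Choose a hyperplane $V'$ containing all proper members of the first chain. By induction, $V'$ has a basis adapted to the intersections of both chains with $V'$. Adjoin a vector $w\notin V'$ from the smallest member of the second chain that is not contained in $V'$. Every member $G\not\subset V'$ of either chain equals $(G\cap V')\oplus\kappa w$. ∎

Write $L(E)$ for the space of rational functions $\phi$ on $X$ with $\operatorname{div}\phi+E\ge0$, together with $0$. For a basis $B$ of $L(NA)$, let $\Pi_B$ be the product of its elements. Call $B$ *good at* $x\in X$ if $\operatorname{div}\Pi_B\ge A$ near $x$. Equivalently, near $x$ the function $\Pi_B$ is a regular multiple of a local equation of $A$.

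**Lemma 4.** *Under (H), there are an integer $N\ge1$ and a finite set $\mathcal B$ of bases of $L(NA)$ such that at every point of $X$ some $B\in\mathcal B$ is good.*

*Proof.* Put $M=\dim L(NA)$. Since $A$ is ample, $M=\frac12N^2A^2+O(N)$.

Fix $i$. Since $A\cdot D_i>0$, we may decrease $\tau_i$ slightly to make both inequalities in (H) strict. For large $N$ and $0\le j\le\tau_iN$, we then have $A\cdot(K_X-NA+jD_i)<0$. Serre duality gives $h^2(NA-jD_i)=0$, so Riemann–Roch gives
$$\dim L(NA-jD_i)\ge\tfrac12(NA-jD_i)^2-O(N),$$
uniformly in these $j$. Summing and using (H), we obtain, for large $N$,
$$
\sum_{j\ge1}\dim L(NA-jD_i)\ \ge\ \frac{N^3}{2}\int_0^{\tau_i}(A-tD_i)^2dt-O(N^2)\ \ge\ p_i(NM+1). \tag{1}
$$
Fix any $N$ for which the left side is at least $p_i(NM+1)$ for every $i$.

For $0\ne\phi\in L(NA)$, let $\mu_i(\phi)$ be the largest $j$ with $\phi\in L(NA-jD_i)$. The $D_i$ have no common components, so
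$$\operatorname{div}\phi\ge\sum_i\bigl(\mu_i(\phi)-Np_i\bigr)D_i.$$
If $B$ is adapted to the chain $\bigl(L(NA-jD_i)\bigr)_{j\ge0}$, then
$$\sum_{\phi\in B}\bigl(\mu_i(\phi)-Np_i\bigr)=\sum_{j\ge1}\dim L(NA-jD_i)-NMp_i\ge p_i.$$

For each pair $i<i'$, use Lemma 3 to choose a basis adapted to the two corresponding chains. By the last two displays, it is good at every point lying on no $D_l$ with $l\ne i,i'$. No three of the $D_i$ meet, so these bases suffice. ∎

For the rest of the proof of Theorem 1, fix $N$ and $\mathcal B$, and set
$$V=L(NA),\qquad M=\dim V,\qquad c=\binom M2,\qquad \alpha=\max(c,\,NA^2).$$

## 3. The Wronskian and the exceptional set

Let $f$ be a morphism $C\to X$ or a holomorphic map $\mathbb C\to X$, with image not contained in $D$. Let $\Sigma_f=f^{-1}(D)$, regarded also as a reduced divisor. Call $f$ *nondegenerate* if $\phi\circ f\not\equiv0$ for every nonzero $\phi\in V$.

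Suppose that $f$ is nondegenerate. Take a basis $B=\{\phi_1,\dots,\phi_M\}$ of $V$, put $h_k=\phi_k\circ f$, and differentiate with respect to a local parameter $z$. The $h_k$ are linearly independent over $\kappa$, so their Wronskian is not identically zero. It factors as
$$
W_B=\det\bigl(h_k^{(j)}\bigr)_{\substack{0\le j<M\\1\le k\le M}}=(\Pi_B\circ f)\,\Lambda_B,\qquad \Lambda_B=\det\bigl(h_k^{(j)}/h_k\bigr). \tag{2}
$$
Changing $B$ multiplies $W_B$ by a nonzero constant. Write $W$ for any one of these Wronskians. We claim that
$$
\boxed{\ \operatorname{div}W\ \ge\ f^*A-c\,\Sigma_f.\ } \tag{3}
$$

Outside $\Sigma_f$ the $h_k$ are regular, and so is $W$. At $P\in\Sigma_f$, use (2) with a basis that is good at $f(P)$. The first factor has order at least $\operatorname{ord}_Pf^*A$. Each $h_k^{(j)}/h_k$ has a pole of order at most $j$, so $\Lambda_B$ has a pole of order at most $0+1+\dots+(M-1)=c$. This proves (3).

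We now define $Z$. Consider all pairs of subsets $I\subset B$, $J\subset B'$, with $B,B'\in\mathcal B$, whose spans have nonzero intersection. For each such pair, choose one nonzero function
$$\theta_{I,J}\in\operatorname{span}I\cap\operatorname{span}J.$$
Let $Z$ be the union of $D$ and the zero sets in $X\setminus D$ of these finitely many functions. It is a proper closed subset of $X$.

**Lemma 5.** *If $f:\mathbb P^1\to X$ is nonconstant and $\#f^{-1}(D)\le2$, then $f(\mathbb P^1)\subset Z$.*

*Proof.* Suppose not. We may assume that $\Sigma_f\subset\{0,\infty\}$. Taking $I=J$ to be a singleton shows that no element of a basis in $\mathcal B$ vanishes identically along $f$.

Choose bases $\{\phi_k\}$ and $\{\psi_k\}$ in $\mathcal B$ that are good at $f(0)$ and $f(\infty)$ respectively. Put $a_k=\operatorname{ord}_0(\phi_k\circ f)$ and $b_k=\operatorname{ord}_\infty(\psi_k\circ f)$. Number the bases so that
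$$a_1\ge\dots\ge a_M,\qquad b_1\le\dots\le b_M.$$
Since the bases are good, $\sum_k(a_k+b_k)\ge\deg f^*A>0$. Hence $a_k+b_k>0$ for some $k$.

Take $I=\{\phi_1,\dots,\phi_k\}$ and $J=\{\psi_k,\dots,\psi_M\}$. The dimensions of their spans add up to $M+1$, so $\theta_{I,J}$ is defined. The rational function $\theta_{I,J}\circ f$ has order at least $a_k$ at $0$, order at least $b_k$ at $\infty$, and no poles elsewhere. Since $a_k+b_k>0$, it is identically zero. Thus $f(\mathbb P^1)\subset Z$, a contradiction. ∎

## 4. Proof of Theorem 1

### Part (a)

Write $\chi(f)=2g(C)-2+\#\Sigma_f$. Let $Y=f(C)$, and factor $f$ as a cover of degree $e$ followed by the normalization $\nu$ of $Y$. Then $\deg f^*A=e\deg\nu^*A$, while Riemann–Hurwitz gives $\chi(f)\ge e\chi(\nu)$. So we may assume that $f=\nu$.

Since $A$ is ample, $\Sigma_f$ is nonempty. Thus $\chi(f)\le0$ would force $g(C)=0$ and $\#\Sigma_f\le2$, which Lemma 5 excludes. Hence $\chi(f)\ge1$.

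Suppose first that some nonzero $\phi\in V$ vanishes on $Y$. Then $Y$ is a component of the effective divisor $\operatorname{div}\phi+NA$, so
$$\deg f^*A=A\cdot Y\le NA^2\le\alpha\chi(f).$$

Otherwise $f$ is nondegenerate. By the chain rule, $W\,(dz)^c$ does not depend on the parameter $z$. It is therefore a nonzero rational section of $K_C^{\otimes c}$. Taking degrees in (3) gives
$$c\,(2g(C)-2)\ge\deg f^*A-c\,\#\Sigma_f,$$
that is, $\deg f^*A\le c\chi(f)\le\alpha\chi(f)$.

### Part (b)

Each $P\in\Sigma_f$ satisfies $n_P\operatorname{ord}_Pf^*A\ge2\alpha$. Hence
$$1\le\Bigl(1-\frac1{n_P}\Bigr)+\frac{\operatorname{ord}_Pf^*A}{2\alpha}.$$
Summing gives $\#\Sigma_f\le\deg\Delta_C+\deg f^*A/(2\alpha)$. Substitute this in (a) and move $\frac12\deg f^*A$ to the left side.

### Part (c)

Let $f:\mathbb C\to X$ be Zariski dense, and hence nondegenerate. Write $\langle\,\cdot\,\rangle_r$ for the mean over the circle $|z|=r$, where $r>1$. For a divisor $E$ on $\mathbb C$, put
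$$\mathcal N(r,E)=\int_1^r\deg\bigl(E|_{\{|z|<t\}}\bigr)\frac{dt}t.$$
Let $\sigma$ be a section of $\mathcal O(A)$ with divisor $A$, and choose a smooth metric with $\|\sigma\|\le1$. Up to $O(1)$, the characteristic function of $f$ with respect to $A$ is
$$T(r)=\mathcal N(r,f^*A)-\langle\log\|\sigma\circ f\|\rangle_r .$$

We use three standard facts about a nonzero meromorphic function $h$ and its Nevanlinna characteristic $T(r,h)$; see [NW, Chapters 1 and 2].

- *Jensen's formula:* $\mathcal N(r,\operatorname{div}h)=\langle\log|h|\rangle_r+O(1)$.
- *Growth:* if $h$ is transcendental, then $T(r,h)/\log r\to\infty$. If $h=\phi\circ f$ with $\phi\in\mathbb C(X)$, then $T(r,h)=O(T(r)+1)$, because $A$ is ample.
- *The lemma on the logarithmic derivative:* $\langle\log^+|h^{(j)}/h|\rangle_r=O(\log^+T(r,h)+\log r)$ as $r\to\infty$ outside a set of finite measure.

Since $f$ is Zariski dense in a surface, some $\phi\circ f$ is transcendental. So $\log r=o(T(r))$. Expanding the determinant $\Lambda_B$ now shows that $\langle\log^+|\Lambda_B|\rangle_r=o(T(r))$ outside a set of finite measure, for every $B\in\mathcal B$.

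By Lemma 4 and compactness, $X$ is covered by finitely many open sets, on each of which $|\Pi_B|/\|\sigma\|$ is bounded for some $B\in\mathcal B$. Thus (2) gives, outside a discrete subset of $\mathbb C$,
$$\log|W|\le\log\|\sigma\circ f\|+\sum_{B\in\mathcal B}\log^+|\Lambda_B|+O(1).$$
Take means, and use (3) and Jensen's formula:
$$\mathcal N(r,f^*A)-c\,\mathcal N(r,\Sigma_f)\le\mathcal N(r,\operatorname{div}W)\le\langle\log\|\sigma\circ f\|\rangle_r+o(T(r)).$$
So every Zariski dense entire curve satisfies
$$
T(r)\le c\,\mathcal N(r,\Sigma_f)+o(T(r)) \tag{4}
$$
outside a set of finite measure.

If $f$ is also an orbifold entire curve and all $m_i\ge2\alpha$, then
$$2\alpha\,\mathcal N(r,\Sigma_f)\le\mathcal N(r,f^*A)\le T(r).$$
Now (4) gives $T(r)\le\frac12T(r)+o(T(r))$, which is impossible. ∎

## 5. The two applications

### The Corvaja–Zannier condition implies (H)

Put $Q(t)=(A-tD_i)^2$ and $t_0=A^2/(A\cdot D_i)$. The class $A-t_0D_i$ is orthogonal to $A$, so $Q(t_0)\le0$ by the Hodge index theorem. As $Q(0)>0$, we get $\xi_i\le t_0$. This says that $A\cdot(A-\xi_iD_i)\ge0$.

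Using $Q(\xi_i)=0$ to eliminate $D_i^2$, we find
$$\int_0^{\xi_i}Q(t)\,dt=A^2\xi_i-(A\cdot D_i)\xi_i^2+\tfrac13D_i^2\xi_i^3=\tfrac13\bigl(2A^2\xi_i-(A\cdot D_i)\xi_i^2\bigr).$$
Thus (CZ) gives (H) with $\tau_i=\xi_i$.

### The blown-up planes satisfy (H)

We allow three arbitrary degrees, as in [RTW, Proposition 6.2]. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be reduced plane curves of degrees $d_1,d_2,d_3$, and let $\Gamma_4$ be a line. Assume that no three of the four meet. By Bézout's theorem, no two then share a component.

For $i\le3$, choose $d_i^2$ smooth points of $\Gamma_i$ lying on no other $\Gamma_j$, so that each component of degree $e$ carries $ed_i$ of them. The last condition is automatic if $\Gamma_i$ is irreducible. It is also automatic if the points are cut out transversally by a curve of degree $d_i$, as in Theorem 2.

Blow up all these points, and let $D_i$ be the strict transform of $\Gamma_i$. Put
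$$\delta=d_1d_2d_3,\qquad p_i=4\delta/d_i\ \ (i\le3),\qquad p_4=3\delta,\qquad G_i=p_iD_i,\qquad A=\sum_{i=1}^4G_i.$$
For distinct $i,j\le3$ we have
$$G_i^2=0,\qquad G_i\cdot G_j=16\delta^2,\qquad G_i\cdot G_4=12\delta^2,\qquad G_4^2=9\delta^2.$$
Therefore
$$A\cdot G_i=44\delta^2\ \ (i\le3),\qquad A\cdot G_4=45\delta^2,\qquad A^2=177\delta^2.$$

For $i\le3$, the divisor $D_i$ has intersection number zero with each of its components, so it is nef. The divisor $D_4$ is the pullback of a line, so it is nef and positive on every nonexceptional curve. Each exceptional curve meets one of $D_1,D_2,D_3$. Hence $A$ is ample by the Nakai–Moishezon criterion.

Take $\tau_i=2p_i$ for all four indices. Then $A\cdot(A-2G_i)>0$, and
$$
\frac1{p_i}\int_0^{2p_i}(A-tD_i)^2dt=2A^2-4A\cdot G_i+\tfrac83G_i^2=
\begin{cases}178\,\delta^2,&i\le3,\\ 198\,\delta^2,&i=4.\end{cases}
$$
Both values exceed $A^2=177\delta^2$, so (H) holds.

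### Proof of Theorem 2

Apply Theorem 1 to $\overline S$ with multiplicities $(m,\infty,\infty,\infty)$, and put $m_0=2\alpha$. Part (b) gives the first assertion of (1).

Let $\rho:\overline X_m\to R$ be the second projection. Since $u\circ\pi=v\circ\rho$, we have an equality of Cartier divisors
$$\pi^*D_1=m\,\rho^*R_0.$$
So if $\varphi$ is an algebraic or entire curve in $\overline X_m$, and $f=\pi\circ\varphi$ does not map into $D$, then every multiplicity of $f^*D_1$ is divisible by $m$.

In the algebraic case, take $n_P=\infty$ on $f^{-1}(D_2\cup D_3\cup D_4)$ and $n_P=1$ elsewhere. Then $f$ is an orbifold morphism, and (b) is the inequality in (1).

If $\varphi$ is an entire curve in $X_m$, then $f$ omits $D_2\cup D_3\cup D_4$. So $f$ either maps into $D_1$ or is an orbifold entire curve. By (c), $f$ is not Zariski dense in either case. Since $\pi$ is surjective, $\varphi$ is not Zariski dense. ∎

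## 6. Two complements

Neither of these is needed for the proofs above.

**A common locus for entire curves.** If all $m_i\ge2\alpha$, then every nonconstant orbifold entire curve lies in the same set $Z$.

Indeed, by (c) its Zariski closure is a curve $Y$, and it lifts to the normalization $\nu:C\to Y$. For $P\in\nu^{-1}(D)$, let $n_P$ be the least multiplicity with which the lift takes the value $P$, with $n_P=\infty$ if $P$ is omitted. Put $n_P=1$ elsewhere. Then $\nu$ is an orbifold morphism. The classical ramification theorem of Picard and Nevanlinna says that a nonconstant map $\mathbb C\to C$ with these multiplicities forces $2g(C)-2+\sum(1-1/n_P)\le0$. Part (b) then gives $Y\subset Z$.

**Four lines.** When $d_1=d_2=d_3=1$, as in [RTW, Corollary 1.2], one can take $N=1$. Then $V$ is identified with the space of ternary forms of degree $15$ having multiplicity at least $4$ at the three chosen points. These $30$ conditions are independent: at any one point, arbitrary jets are realized by multiples of the fourth powers of general lines through the other two. Hence $M=136-30=106$.

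Counting coefficients minus conditions bounds the left side of (1) from below by
$$
\begin{aligned}
94+82+70+58+46+35+25+16+8+1&=435\ge4\cdot107 &&(i\le3),\\
90+75+61+48+36+25+15+6&=356\ge3\cdot107 &&(i=4).
\end{aligned}
$$
So $\alpha=\binom{106}2=5565$, and Theorem 2 holds with $m_0=11130$. We have not tried to optimize this value.
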